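\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{\color{blue} #1}}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Knk}{K_n^{(k)}}
\newcommand{\Hnk}{\Delta_{n,k}}
\newcommand{\cd}{\mathsf{cd}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the hypersimplicial van Kampen-Flores Theorem]
{Signs of affine dependencies and a short proof of the hypersimplicial
van Kampen-Flores Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

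\begin{document}

\begin{abstract}
Mart\'inez-Sandoval and Padrol characterized the affine maps that strictly
preserve the $i$-skeleton of the $(n,k)$-hypersimplex. From this they deduced
a hypersimplicial version of the linear van Kampen-Flores Theorem and the
convex dimension of all complete uniform hypergraphs.

We give a short, self-contained proof of the whole characterization. The
$i$-skeleton is preserved exactly when every nonzero direction collapsed by
the map has more than $k+i$ positive entries or more than $n-k+i$ negative
entries. These two conditions are open and exclude each other. The theorem
follows because a real vector space of dimension at least two stays connected
when its origin is removed.
\end{abstract}

\maketitle

\section{Introduction}

The convex dimension of a hypergraph was defined by Halman, Onn and
Rothblum~\cite{HOR} in connection with convex combinatorial optimization.
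Place the vertices of a $k$-uniform hypergraph~$H$ at distinct points
of~$\RR^d$, and mark the barycenter of each hyperedge. The placement is a
\defn{convex embedding} if none of these barycenters lies in the convex hull of
the remaining ones. The least $d$ that allows this is the
\defn{convex dimension $\cd(H)$}.

Halman, Onn and Rothblum computed this parameter for complete graphs. The case
of the \defn{complete $k$-uniform hypergraph $\Knk$} on
$[n]=\{1,\dots,n\}$ was solved by Mart\'inez-Sandoval and Padrol.

\begin{theorem}[{\cite[Thm.~1.1]{MP}}]\label{thm:cd}
For $1\leq k\leq n-1$,
\[
\cd(\Knk)=
\begin{cases}
\min\{2k,\,2n-2k,\,n-2\} &\text{if $2\leq k\leq n-2$,}\\
\min\{2,\,n-1\} &\text{if $k\in\{1,n-1\}$.}
\end{cases}
\]
\end{theorem}

The barycenters of the hyperedges of $\Knk$ are the images, under a linear
map, of the vertices of the \defn{hypersimplex}
\[
\Hnk:=\set{x\in[0,1]^n}{x_1+\dots+x_n=k}.
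\]
One can ask that higher-dimensional faces survive as well. Write
\defn{$d(n,k,i)$} for the least~$d$ such that some affine map $\Hnk\to\RR^d$
strictly preserves all faces of dimension at most~$i$ (see
Definition~\ref{def:preserved}). Theorem~\ref{thm:cd} is the case $i=0$ of the
following \defn{hypersimplicial linear van Kampen-Flores Theorem}.

\begin{theorem}[{\cite[Thm.~1.2]{MP}}]\label{thm:skeleton}
Let $1\leq k\leq n-1$ and $0\leq i\leq n-1$, and put $\kappa=\min\{k,n-k\}$.
Then
\[
d(n,k,i)=
\begin{cases}
2\kappa+2i &\text{if $n\geq 2\kappa+2i+2$,}\\
n-2 &\text{if $n\leq 2\kappa+2i+1$ and $\kappa\geq i+2$,}\\
n-1 &\text{if $n\leq 2\kappa+2i+1$ and $\kappa\leq i+1$.}
\end{cases}
\]
\end{theorem}

Both statements are consequences of the main theorem of~\cite{MP}, restated
below as Theorem~\ref{thm:main}, which describes \emph{all} the maps that
preserve the $i$-skeleton. Besides isomorphisms there are two families. One
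comes from $(\kappa+i)$-neighborly point configurations, and the other exists
only in codimension one. The purpose of this note is to give a simpler proof of
that theorem, for all parameters and with no general position assumption.

The proof in~\cite{MP} follows Sanyal's approach~\cite{Sanyal}. Ziegler's
Projection Lemma~\cite{Ziegler} turns the problem into positive spanning
conditions on the projected facet normals, which are then read in a Gale
transform. Codimension one is settled by a case analysis. In codimension two, a
line is rotated through the Gale transform, first to find a balanced position
and then to carry an inequality inductively through all other positions.
Higher codimension is handled by pivoting hyperplanes. The same paper records a
reviewer's derivation of Theorem~\ref{thm:cd} from a theorem of
Shephard~\cite{Shephard} on Radon partitions. That argument concerns the
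dimension bound for $i=0$, and we know of no other proof of
Theorem~\ref{thm:skeleton} or of the characterization.

Our proof needs neither the Projection Lemma, nor Gale transforms, nor Farkas'
Lemma, and it has no induction. In Section~\ref{sec:projections} we subtract
two points of $\Hnk$ with the same image and count the signs of the difference.
This shows that the $i$-skeleton is preserved if and only if the nonzero affine
dependencies of the associated point configuration are covered by two explicit
sets. In Section~\ref{sec:neighborly} we observe that these sets are open and
disjoint, so that connectedness settles all codimensions greater than one in a
single step.

Several ingredients have precedents. Testing a face through the signs of kernel
vectors is standard in compressed sensing; see Donoho and Tanner~\cite{DT} for
cubes and orthants. The sign conditions of Lemma~\ref{lem:signs} appear in Gale
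dual form, for codimensions one and two, in \cite[Props.~3.1 and~3.2]{MP} and
their proofs. Moving continuously from a dependency to its negative is the idea
behind the rotating line of~\cite{MP}, and it was used earlier by Bogdanov and
Matushkin~\cite{BM} to prove a linear van Kampen-Flores Theorem for points in
general position. What we add is a direct proof of the sign criterion in every
codimension, and the remark that its openness makes it unnecessary to keep
track of the signs during the motion.

\section{Projections that strictly preserve a skeleton of the hypersimplex}
\label{sec:projections}

The goal of this section is to express the preservation of a skeleton as a
count of signs. We begin with Ziegler's notion of strictly preserved
face~\cite[Def.~3.1]{Ziegler}.

\begin{definition}\label{def:preserved}
Let $P$ be a polytope and $\pi:P\to\RR^d$ a \defn{projection}, that is, an
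affine map. A face $F$ of~$P$ is \defn{strictly preserved} if $\pi(F)$ is a
face of $\pi(P)$, its preimage in $P$ is~$F$, and $\pi$ is injective on~$F$.
We call $\pi$ \defn{$i$-preserving} if all faces of dimension at most~$i$ are
strictly preserved. The union of these faces is the \defn{$i$-skeleton}
of~$P$.
\end{definition}

\begin{lemma}\label{lem:fibers}
A projection $\pi$ of $P$ is $i$-preserving if and only if
$\pi(x)\neq\pi(y)$ for all $x$ in the $i$-skeleton and all $y\in P\ssm\{x\}$.
\end{lemma}

\begin{proof}
For a face $F$, the last two requirements of Definition~\ref{def:preserved}
say together that no point of $F$ shares its image with another point of~$P$.
They imply the first one. Indeed, suppose that $\pi(x)=t\pi(y)+(1-t)\pi(z)$
with $x\in F$, $y,z\in P$ and $0<t<1$. Then $x=ty+(1-t)z$, and hence
$y,z\in F$. So $\pi(F)$ is an extreme convex subset of~$\pi(P)$, that is, a
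face.
\end{proof}

From now on $1\leq k\leq n-1$. The affine hull of $\Hnk$ is a hyperplane that
misses the origin, so a projection of $\Hnk$ extends uniquely to a linear map
$\pi:\RR^n\to\RR^d$. It is determined by the point configuration
\defn{$S_\pi:=(s_1,\dots,s_n)$}, where $s_a=\pi(\bfe_a)$; repeated points are
allowed. The \defn{affine dependencies} of $S_\pi$ form the vector space
\[
L:=\set{\lambda\in\RR^n}{\pi(\lambda)=0,\ \lambda_1+\dots+\lambda_n=0},
\]
and both $S_\pi$ and $\pi(\Hnk)$ have dimension $n-1-\dim L$. We write
\defn{$p(\lambda)$} and \defn{$q(\lambda)$} for the numbers of positive and of
negative entries of~$\lambda$. Thus $p(-\lambda)=q(\lambda)$, and both numbers
lie between $1$ and $n-1$ when $\lambda\in L\ssm\{0\}$.

Suppose that $x\in\Hnk$ has $r$ non-integer coordinates. The smallest face
containing $x$ is obtained by fixing the other coordinates. It is a vertex if
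$r=0$, and has dimension $r-1$ otherwise. Hence \emph{the $i$-skeleton of
$\Hnk$ consists of the points with at most $i+1$ non-integer coordinates}.

\begin{lemma}\label{lem:signs}
Let $i\geq0$. The projection $\pi$ is $i$-preserving for $\Hnk$ if and only if
every $\lambda\in L\ssm\{0\}$ satisfies
\begin{equation}\label{eq:signs}
p(\lambda)>k+i\qquad\text{or}\qquad q(\lambda)>n-k+i.
\end{equation}
\end{lemma}

\begin{proof}
If $\pi$ is not $i$-preserving, then Lemma~\ref{lem:fibers} gives $x$ in the
$i$-skeleton and $y\in\Hnk$ with $\lambda:=x-y\in L\ssm\{0\}$. Either $x$ is a
vertex, or it has at most $k-1$ ones, at most $n-k-1$ zeros and at most $i+1$
other coordinates. In both cases at most $k+i$ coordinates of $x$ are positive,
and at most $n-k+i$ are less than~$1$. Since $\lambda_a>0$ forces $x_a>0$, and
$\lambda_a<0$ forces $x_a<1$, the vector $\lambda$ violates~\eqref{eq:signs}.

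Conversely, let $\lambda\in L\ssm\{0\}$ violate~\eqref{eq:signs}. By
Lemma~\ref{lem:fibers}, it is enough to find $x$ in the $i$-skeleton with
$x-\varepsilon\lambda\in\Hnk$ for some $\varepsilon>0$. As $\lambda$ has $n$
entries, $p(\lambda)\leq k$ or $q(\lambda)\leq n-k$. The symmetry
$(x,\lambda,k)\mapsto(\uno-x,-\lambda,n-k)$, where $\uno=(1,\dots,1)$,
exchanges these two cases, so we may assume that $q(\lambda)\leq n-k$. Order
the coordinates so that $\lambda_1\geq\dots\geq\lambda_n$, let
$m=\max\{k,p(\lambda)\}$, and take
\[
x=\Big(\underbrace{1,\dots,1}_{k-1},\
\underbrace{\tfrac1{m-k+1},\dots,\tfrac1{m-k+1}}_{m-k+1},\
\underbrace{0,\dots,0}_{n-m}\Big).
\]
This point is in the $i$-skeleton because $m\leq k+i$. If $x_a=1$, then
$a\leq k\leq n-q(\lambda)$ and so $\lambda_a\geq0$. If $x_a=0$, then
$a>m\geq p(\lambda)$ and so $\lambda_a\leq0$. Therefore
$x-\varepsilon\lambda\in\Hnk$ for small $\varepsilon>0$.
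\end{proof}

\begin{example}
Let $n=4$, $k=2$ and $i=0$, and let $S_\pi$ affinely span the plane. Then $L$
is a line, and \eqref{eq:signs} asks that its generator have three entries of
the same strict sign. So the six midpoints of $S_\pi$ are in convex position
exactly when $S_\pi$ is a triangle with an interior point. For a convex
quadrilateral we have $p(\lambda)=q(\lambda)=2$, and the point $x$ in the proof
corresponds to the midpoint of a diagonal.
\end{example}

\section{Neighborly configurations and the full characterization}
\label{sec:neighborly}

For $j\geq1$, a configuration $S$ is \defn{$j$-neighborly} if its points are
distinct and any $j$ or fewer of them form the vertex set of a face of
$\conv(S)$, possibly the whole polytope. It is \defn{$j$-almost neighborly} if
any $j$ or fewer of its points lie on a proper face of $\conv(S)$. The latter
property always holds when $j\leq0$.

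The translation of these notions into signs is standard
(compare~\cite[Lem.~3.3]{MP}). We prove the part that we use.

\begin{lemma}\label{lem:dictionary}\leavevmode
\begin{enumerate}[(a)]
\item\label{it:a} For $j\geq1$, the configuration $S_\pi$ is $j$-neighborly if
and only if $p(\lambda)>j$ for every $\lambda\in L\ssm\{0\}$.
\item\label{it:b} If $L$ is a line spanned by $\lambda$ and $j<n$, then
$S_\pi$ fails to be $j$-almost neighborly if and only if
$\max\{p(\lambda),q(\lambda)\}\geq n-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:a} In a $j$-neighborly configuration every point is a vertex, so a face
spanned by at most $j$ points contains no further point. Such a face is a
simplex, since all subsets of its vertices span faces. Hence $S_\pi$ is
$j$-neighborly exactly when $\pi$ is $(j-1)$-preserving for the
simplex~$\Delta_{n,1}$. Now apply Lemma~\ref{lem:signs} with $k=1$ and
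$i=j-1$. The second option in~\eqref{eq:signs} cannot occur, as
$q(\lambda)\leq n-1$.

\ref{it:b} The vectors $(f(s_1),\dots,f(s_n))$, for $f$ an affine function,
form the row space of the matrix with columns $(1,s_a)$, which is
$L^\perp$. So the points indexed by $T\subsetneq[n]$ lie on a proper face if
and only if some nonzero nonnegative vector orthogonal to $\lambda$ vanishes
on~$T$. Such a vector exists if and only if, outside $T$, there is a zero entry
of $\lambda$ or a pair of entries of opposite signs. Thus the points lie on no
proper face exactly when the $n-|T|$ entries of $\lambda$ outside $T$ are all
positive or all negative.
\end{proof}

We are ready for the main theorem.

\begin{theorem}[{\cite[Thm.~3.6]{MP}}]\label{thm:main}
Let $1\leq k\leq\frac n2$ and $0\leq i\leq n-1$. A projection $\pi$ of $\Hnk$
is $i$-preserving if and only if at least one of the following holds:
\begin{enumerate}[(i)]
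\item\label{it:neigh} $S_\pi$ is $(k+i)$-neighborly;
\item\label{it:almost} $S_\pi$ has dimension $n-2$ and is not
$(k-i-1)$-almost neighborly;
\item\label{it:iso} $\pi$ maps $\Hnk$ isomorphically onto its image.
\end{enumerate}
An $i$-preserving projection with $d$-dimensional image exists if and only if
$2k+2i\leq d\leq n-1$, or $d=n-2$ and $k\geq i+2$, or $d=n-1$.
\end{theorem}

\begin{proof}
Consider the sets
\[
U:=\set{\lambda\in L}{p(\lambda)>k+i}
\quad\text{and}\quad
V:=\set{\lambda\in L}{q(\lambda)>n-k+i}.
\]
By Lemma~\ref{lem:signs}, $\pi$ is $i$-preserving if and only if
$L\ssm\{0\}=U\cup V$. By Lemma~\ref{lem:dictionary}\ref{it:a},
condition~\ref{it:neigh} says that $L\ssm\{0\}=U$, and condition~\ref{it:iso}
says that $L=\{0\}$. So each of these two conditions is sufficient, and we may
assume that $L\neq\{0\}$.

Suppose that $\dim L\geq2$, which excludes~\ref{it:almost}. The sets $U$ and
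$V$ are open in $L$, because nonzero entries keep their signs under small
perturbations. They are disjoint, because $p(\lambda)+q(\lambda)\leq n$. If
they cover the connected set $L\ssm\{0\}$, then one of them is all of it. This
cannot be $V$, since $n-k\geq k$ gives $-V\subseteq U$. Hence it is $U$, and
\ref{it:neigh} holds.

Suppose that $\dim L=1$, and choose a generator with
$p(\lambda)\geq q(\lambda)$. Then $\pi$ is $i$-preserving if and only if both
$\lambda$ and $-\lambda$ are in $U\cup V$. Here $-\lambda\in U$ means
$q(\lambda)>k+i$, which is~\ref{it:neigh}. Likewise $-\lambda\in V$ means
$p(\lambda)>n-k+i$, which is~\ref{it:almost} by
Lemma~\ref{lem:dictionary}\ref{it:b}. Either inequality gives $\lambda\in U$.
This proves the characterization.

It remains to list the dimensions. Isomorphisms account for $d=n-1$, so let
$d\leq n-2$. In case~\ref{it:neigh}, take a nonzero dependency supported on at
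most $d+2$ points. It has more than $k+i$ entries of each sign, and so
$d\geq 2k+2i$. Conversely, if $d\geq2k+2i$, then the points
$s_a=(a,a^2,\dots,a^d)$ of the moment curve satisfy~\ref{it:neigh}, by the
usual argument for cyclic polytopes: if the positive entries of some
$\lambda\in L\ssm\{0\}$ were indexed by a set $T$ with $|T|\leq k+i$, then
$g(u)=\prod_{b\in T}(u-b)^2$ would have degree at most $d$, and we would get
$0=\sum_a\lambda_a g(a)<0$.

In case~\ref{it:almost} we have $n-k+i<p(\lambda)\leq n-1$, and so
$k\geq i+2$. Conversely, if $k\geq i+2$, then the vertices of an
$(n-2)$-simplex together with their barycenter satisfy~\ref{it:almost}, since
their dependencies are spanned by $(1,\dots,1,1-n)$.
\end{proof}

The two theorems of the introduction are now obtained as in~\cite{MP}.

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
The map $x\mapsto\uno-x$ is an affine isomorphism from $\Hnk$ to
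$\Delta_{n,n-k}$, so we may assume that $k=\kappa$. We look for the least $d$
allowed by Theorem~\ref{thm:main}. If $2k+2i\leq n-2$, it is $2k+2i$.
Otherwise it is $n-2$ when $k\geq i+2$, and $n-1$ when $k\leq i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Maps $f:[n]\to\RR^d$ correspond to projections through
$\pi(\bfe_a)=\frac1kf(a)$, and $\pi$ sends the vertices of $\Hnk$ to the
barycenters of the hyperedges. These are in convex position exactly when no
vertex shares its image with another point of $\Hnk$, that is, when $\pi$ is
$0$-preserving. In that case $f$ is injective, as $f(a)=f(b)$ with $a\neq b$
would give the dependency $\bfe_a-\bfe_b$, which violates~\eqref{eq:signs}.
Therefore $\cd(\Knk)=d(n,k,0)$. By Theorem~\ref{thm:skeleton}, this equals
$\min\{2\kappa,n-2\}$ if $\kappa\geq2$ and $\min\{2,n-1\}$ if $\kappa=1$.
\end{proof}

\section{Discussion}

\subsubsection*{The exceptional family:}
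The proof explains why family~\ref{it:almost} is confined to codimension one.
An $i$-preserving projection that does not satisfy~\ref{it:neigh} has a
dependency in $V$, whose negative lies in $U$. These two vectors must belong to
different components of $L\ssm\{0\}$, and this is possible only when $L$ is a
line.

\subsubsection*{Other hypergraphs:}
Lemma~\ref{lem:fibers} applies to every polytope, and in particular to the
matroid polytopes proposed for study in~\cite[Sec.~7]{MP}. It singles out the
directions that an $i$-preserving projection may not collapse, namely those of
the segments joining a point of the $i$-skeleton to another point of the
polytope. For which matroids can the connected components of the remaining
directions be described as simply as for the hypersimplex?

\end{document}
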